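\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ny}{\mathcal{N}}
\newcommand{\DD}{\mathbbl{\Delta}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\tc}{\mathrm{TC}}
\newcommand{\thh}{\mathrm{THH}}
\newcommand{\tp}{\mathrm{TP}}
\newcommand{\tr}{\mathrm{TR}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
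\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\title{\texorpdfstring{When $\tr$ of a quasiregular semiperfectoid ring is even}{When TR of a quasiregular semiperfectoid ring is even}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a necessary and sufficient condition for $\tr(S)$ to be even, for $S$ any quasiregular semiperfectoid ring. Over $\ZZ[\zeta_p]$ it says that the Frobenius of $W(S)$ is surjective. We prove the conjecture of Darrell and Riggenbach that every quasisyntomic ring has a quasisyntomic cover with even $\tr$. We also show that $\tr_{2i-1}(S)=0$ when $p^nS=0$ and $i>(p-1)p^{n-2}$, and that this range is optimal.
\end{abstract}
\tableofcontents

\section{Introduction}

In this paper we determine which quasiregular semiperfectoid rings have even topological restriction homology, with no assumption on the characteristic. A prime $p$ is fixed, $\thh$ and its variants are $p$-completed, and $\tr(S)=\varprojlim_n\thh(S)^{C_{p^n}}$ is the $p$-typical theory.

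The answer involves only the ring structure of $S$. For $i\geq 1$ let $P_i(S)\subseteq S\times S$ be the additive subgroup generated by the elements
\[
(r_1\cdots r_i,\ s_1\cdots s_i)\qquad\text{with}\qquad r_l^p+ps_l=0\ \text{ for }1\leq l\leq i,
\]
and put
\[
\Ob_i(S)=\coker\left(P_i(S)^{\NN}\longrightarrow S^{\NN},\quad (r_n,s_n)_{n}\longmapsto (r_{n+1}-s_n)_{n}\right).
\]

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $S$ be a quasiregular semiperfectoid ring.
\begin{enumerate}
\item For $1\leq i\leq p-1$ there is an isomorphism $\tr_{2i-1}(S)/p\cong \Ob_i(S)$. For $i=1$ this group is the cokernel of the Witt vector Frobenius $F\colon W(S)\to W(S)$.
\item $\tr(S)$ is even if and only if $\Ob_1(S)=\dots=\Ob_{p-1}(S)=0$.
\item Suppose that $p$ is a unit times a $(p-1)$-st power in $S$. This holds if $p=2$ or if $S$ is a $\ZZ[\zeta_p]$-algebra. Then
\[
\tr(S)\text{ is even}\iff \tr_1(S)=0\iff F\colon W(S)\to W(S)\text{ is surjective}.
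\]
\end{enumerate}
\end{theorem}

If $p=0$ in $S$ then $P_i(S)$ contains $0\times S$, so every $\Ob_i(S)$ vanishes. This case is the main theorem of Darrell and Riggenbach \cite{DR}, obtained independently by Devalapurkar and Mondal \cite{DM}. In mixed characteristic, the basic example is the ring of integers $\OO_C$ of a complete algebraically closed field. Its $\tr$ is even when $C$ is spherically complete \cite[Lemma 7.22]{Mathew}, but not in general. Davis and Kedlaya \cite{DK} studied the surjectivity of $F$ and related it to a form of spherical completeness.

Darrell and Riggenbach conjectured that evenness can always be achieved on a cover \cite[Conjecture 1.1]{DR}. Andriopoulos \cite[Theorem 1.5]{And} proved that each finite stage $\tr^r$ is locally even, which leaves a $\varprojlim^1$ term for $\tr$ itself. We prove the conjecture.

\begin{theorem}[Theorem~\ref{thm:cover}]\label{thm:B}
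Every quasisyntomic ring $B$ has a quasisyntomic cover $B\to S$ with $S$ quasiregular semiperfectoid and $\tr(S)$ even.
\end{theorem}

The proofs run as follows. We identify $\tr_{2i-1}(S)/p$ with the obstruction to solving the infinite system
\[
x_{n+1}-\phi_i(x_n)\equiv y_n \pmod p,\qquad x_n\in\Ny^{\geq i}\DD_S,
\]
for given $y_n$ in the prismatic cohomology $\DD_S$. If the $y_n$ have high Nygaard filtration, the system can be solved by recursion on $n$. What is left of $y_n$ has a preimage under $\phi_i$, and this lets us move it into the previous equation. After a number of such moves that depends only on $i$, all the right hand sides come from a perfectoid ring mapping onto $S$. It follows that every surjection of quasiregular semiperfectoid rings is surjective on the odd $\tr$-groups (Theorem~\ref{thm:surj}). The analogous step in \cite[Lemma 4.2]{DR} needs a surjection on cotangent complexes, so it does not reduce the problem to perfectoid rings.

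For perfectoid rings the system is linear and can be solved on a flat extension, which gives Theorem~\ref{thm:B}. The same reduction shows that the vanishing of $\tr_{2i-1}(S)$ passes from $i$ to $i+p-1$. For $i\leq p-1$ only $\DD_S/(p,\Ny^{\geq p})$ matters. This ring is a quotient of $S$, and Theorem~\ref{thm:A} results.

The method also gives the exact extension of the theorem of \cite{DR} from $\FF_p$-algebras to $\ZZ/p^n$-algebras. Put
\[
a_i=\sum_{k\geq 0}\min\{1,\,i/p^k\}.
\]

\begin{theorem}[Theorem~\ref{thm:torsion}]\label{thm:C}
Let $i,n\geq 1$.
\begin{enumerate}
\item If $S$ is a quasiregular semiperfectoid ring with $p^nS=0$, and $i>(p-1)p^{n-2}$, then $\tr_{2i-1}(S)=0$.
\item For rational $a>0$, the group $\tr_{2i-1}(\OO_{\CC_p}/p^a)$ vanishes if and only if $a<a_i$. In particular $\tr_{2i-1}(\OO_{\CC_p}/p^n)\neq 0$ whenever $i\leq (p-1)p^{n-2}$.
\end{enumerate}
\end{theorem}

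Thus $\tr(\OO_{\CC_p}/p^a)$ is even exactly when $a<p/(p-1)$.

\begin{rem}
None of the $p-1$ conditions in Theorem~\ref{thm:A}(2) follows from the others, and for odd $p$ the hypothesis in (3) cannot be removed. Perfectoid fields already realize every pattern of vanishing among these groups (Theorem~\ref{thm:fields}). For $i\geq p$ and general $S$, our formula for the individual group $\tr_{2i-1}(S)/p$ is the prismatic one of Theorem~\ref{thm:compare}. We do not give an elementary formula in that range.
\end{rem}

\section{The divided Frobenius on the prismatic cohomology of quasiregular semiperfectoid rings}\label{sec:prism}

This section studies the system of equations from the introduction. We first fix notation and state the facts that we take from the literature.

Let $S$ be quasiregular semiperfectoid in the sense of \cite[Definition 4.20]{BMS2}, and choose a surjection $R\to S$ from a perfectoid ring, with kernel $J$. Let $A=W(R^\flat)$ and let $\xi$ generate the kernel of $\theta\colon A\to R$. Then $\delta(\xi)$ is a unit. We write $\txi=\phi(\xi)$, we write $\varpi\in R^\flat$ for the reduction of $\xi$ modulo $p$, and we put $K=\ker(A\to S)$. The element $\varpi^\sharp=\theta([\varpi])$ is a unit multiple of $p$.

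\begin{enumerate}
\item[(F1)] \cite[Propositions 7.2 and 7.10, Lemma 3.7]{BS}. The derived prismatic cohomology $\DD_S$ is initial among the $\txi$-torsion free, derived $(p,\txi)$-complete $\delta$-$A$-algebras $B$ with $\phi(K)\subseteq\txi B$. It is classically $(p,\xi)$-complete.

\item[(F2)] \cite[Propositions 6.2 and 6.3, Theorem 7.2]{BMS2}, \cite[Theorem 13.1]{BS}, \cite[Section 6]{BL}. Put $\Ny^{\geq i}=\phi^{-1}(\txi^i\DD_S)$ for $i\geq0$, put $\Ny^{\geq i}=\DD_S$ for $i<0$, and let $\phi_i=\txi^{-i}\phi\colon\Ny^{\geq i}\to\DD_S$. Let $\widehat{\DD}_S$ be the completion for this filtration. The spectra $\tc^-(S)$ and $\tp(S)$ are even. For a suitable choice of $\xi$ there are multiplicative identifications $\tc^-_{2i}(S)=\Ny^{\geq i}\widehat{\DD}_S$ and $\tp_{2i}(S)=\widehat{\DD}_S$, natural in the $R$-algebra $S$. Under them the canonical map is the inclusion and the cyclotomic Frobenius is $\phi_i$.

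\item[(F3)] \cite[Theorems 7.1 and 7.2]{BMS2}. The graded pieces $\Ny^j$ are $p$-completely flat modules over $\Ny^0=A/K=S$. The class of $\xi$ in $\Ny^1$ is a nonzerodivisor of the graded ring $\Ny^*$. The quotient is the degreewise $p$-completed divided power algebra on the $p$-completely flat $S$-module $(J/J^2)^\wedge_p$, and in degree one $f\in K$ goes to the class of $\theta(f)$.
\end{enumerate}

For the rest of this section $i\geq 1$.

\begin{con}\label{con:Q}
Define
\[
Q_i(S)=\coker\left(\partial\colon\prod_{n\geq 0}\Ny^{\geq i}\longrightarrow\prod_{n\geq 0}\DD_S/p\right),\qquad \partial(x)_n=x_{n+1}-\phi_i(x_n).
\]
Multiplying $\phi_i$ by a unit $u\in A$ changes this group only by a natural isomorphism. Indeed, if $c_0=1$ and $c_{n+1}=u\phi(c_n)$, then $c_{n+1}x_{n+1}-u\phi_i(c_nx_n)=c_{n+1}\partial(x)_n$. In particular $Q_i(S)$ can be computed with any generator $\xi$.

Let $U_i\subseteq\DD_S/p$ be the set of reductions of the initial terms $x_0$ of the sequences $x\in\ker\partial$. It is an ideal, because $(\phi^n(b)x_n)_n\in\ker\partial$ for $b\in\DD_S$. By construction it is the largest subset $U\subseteq\DD_S/p$ with the following property:
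\begin{equation}\label{eq:stable}
\text{every element of $U$ has a lift $x\in\Ny^{\geq i}$ such that $\phi_i(x)$ reduces to an element of $U$.}
\end{equation}
\end{con}

\begin{lem}\label{lem:forward}
A sequence with entries in $U_i$ is zero in $Q_i(S)$. If $(p-1)m\geq pi$, for instance if $m=2i$, then $\phi_i(\Ny^{\geq m})\subseteq\Ny^{\geq m}+p\DD_S$, and so $\Ny^{\geq m}$ maps into $U_i$.
\end{lem}
\begin{proof}
Let $y_n\in U_i$ and put $x_0=0$. Suppose $x_n$ has been chosen so that $\phi_i(x_n)$ reduces into $U_i$. Apply \eqref{eq:stable} to $y_n+\phi_i(x_n)\in U_i$ to obtain $x_{n+1}$. Then $\partial x=y$. For the second claim, $\phi_i(\Ny^{\geq m})\subseteq\txi^{m-i}\DD_S\subseteq \xi^{p(m-i)}\DD_S+p\DD_S$, and $p(m-i)\geq m$.
\end{proof}

To treat the other sequences we need generators of $\DD_S$. For $f\in K\subseteq \Ny^{\geq 1}$ and $k\geq 0$ put $g_k(f)=\delta^k(\phi_1(f))$.

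\begin{lem}\label{lem:generate}
For every $m$ the elements $g_k(f)$ generate $\DD_S/(p,\xi^m)$ as an $A$-algebra.
\end{lem}
\begin{proof}
They generate a $\delta$-$A$-subalgebra $B_0\subseteq\DD_S$. Its classical $(p,\xi)$-completion is a $\delta$-ring \cite[Lemma 2.17]{BS} with a $\delta$-map to $\DD_S$. The image $B$ is derived complete, being the image of a map of derived complete modules. It is $\txi$-torsion free and $\phi(K)\subseteq\txi B$. By (F1) the inclusion $B\to\DD_S$ has a section, so $B=\DD_S$. Finally, $B_0$ and its completion agree modulo $(p,\xi^m)$.
\end{proof}

The recursion in the next Lemma is the one used by Antieau, Krause and Nikolaus \cite[Section 3]{AKN} to generate the Nygaard filtration of a prismatic envelope. Give the variable $G_k$ of $A[G_0,G_1,\dots]$ the weight $p^k$.

\begin{lem}\label{lem:fk}
Let $f\in K$ and write $g_k=g_k(f)$. Define $f_0=f$ and $f_{k+1}=\delta(f_k)-\delta(\xi^{p^k})g_k$.
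\begin{enumerate}
\item We have $f_k\in\Ny^{\geq p^k}$ and $\phi_{p^k}(f_k)=g_k$.
\item We have $f_{k+1}=u_kg_k+T_k(g_0,\dots,g_{k-1})$, where $u_k\in A^\times$ and $T_k\in A[G_0,\dots,G_{k-1}]$ has weight at most $p^k$. If $\delta(f)=0$, then $T_k$ is homogeneous of weight $p^k$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds for $k=0$. Suppose $\phi(f_k)=\txi^{p^k}g_k$. Since $\phi$ commutes with $\delta$ and $\delta(ab)=a^p\delta(b)+\delta(a)\phi(b)$,
\[
\phi(f_{k+1})=\delta(\txi^{p^k}g_k)-\delta(\txi^{p^k})\phi(g_k)=\txi^{p^{k+1}}g_{k+1}.
\]

For (2), take $u_0=-\delta(\xi)$ and $T_0=\delta(f)$. Regard $A[G_0,G_1,\dots]$ as the free $\delta$-$A$-algebra, with $\delta(G_k)=G_{k+1}$. It is $p$-torsion free and $\phi(G_k)=G_k^p+pG_{k+1}$. Hence $\delta$ sends polynomials of weight at most $w$ to polynomials of weight at most $pw$, and likewise for homogeneous polynomials. Moreover
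\[
T_{k+1}:=\delta(u_kG_k+T_k)-\phi(u_k)G_{k+1}
\]
involves only $G_0,\dots,G_k$. So the formula holds at the next step with $u_{k+1}=\phi(u_k)-\delta(\xi^{p^{k+1}})$. This is a unit because $\delta$ of a $p$-th power is divisible by $p$.
\end{proof}

We can now prove the statement on which the rest of the paper depends.

\begin{thm}\label{thm:backward}
Let $s\in\NN[1/p]$ satisfy $s<pi/(p-1)$.
\begin{enumerate}
\item Every class in $Q_i(S)$ is represented by a sequence with entries in the image of $\varpi^sR^\flat$.
\item A sequence with all but finitely many entries in $U_i$ is zero in $Q_i(S)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Fil_j\subseteq\DD_S$ be the $A$-span of the products $\prod_l g_{k_l}(f^{(l)})$ with $f^{(l)}\in K$ and $\sum_l p^{k_l}\leq j$. So $\Fil_0$ is the image of $A$. We have $f_0\in\Fil_0$, and $f_{k+1}\in\Fil_{p^k}$ by Lemma~\ref{lem:fk}(2). We claim that
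\begin{align}
\DD_S&=\Fil_i+\Ny^{\geq 2i}+p\DD_S,\label{eq:span}\\
\Fil_j&\subseteq\phi_i\left(\Ny^{\geq i}\cap\Fil_{\lfloor j/p\rfloor}\right)\qquad\text{for }0\leq j\leq i.\label{eq:drop}
\end{align}
By Lemmas~\ref{lem:generate} and \ref{lem:fk}(2), the $A$-module $\DD_S/(p,\xi^{2i})$ is spanned by the products $\prod_l f^{(l)}_{k_l}$ with all $k_l\geq1$. If $\sum_l p^{k_l}=pw$, such a product lies in $\Fil_w\cap\Ny^{\geq pw}$. It is therefore in $\Fil_i$ if $w\leq i$ and in $\Ny^{\geq 2i}$ otherwise. This proves \eqref{eq:span}. For \eqref{eq:drop}, let $b\in A$ and $w=\sum_l p^{k_l}\leq j$. Then
\[
b\prod_l g_{k_l}(f^{(l)})=\phi_i\Big(\phi^{-1}(b)\,\xi^{i-w}\prod_l f^{(l)}_{k_l}\Big),
\]
and the argument of $\phi_i$ lies in $\Ny^{\geq i}\cap\Fil_{\lfloor j/p\rfloor}$.

For any $x\in\prod\Ny^{\geq i}$, the sequences $(\phi_i(x_n))_n$ and $(x_{n+1})_n$ have the same class in $Q_i(S)$. Call the replacement of the first by the second a \emph{move}. By \eqref{eq:span} and Lemma~\ref{lem:forward}, every class is represented by a sequence in $\Fil_i$. By \eqref{eq:drop}, a move turns a sequence in $\Fil_j$ with $j\leq i$ into a sequence in $\Fil_{\lfloor j/p\rfloor}$. After finitely many moves the entries lie in the image of $A$.

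Since $b=\phi_i(\xi^i\phi^{-1}(b))$ for $b\in A$, a further move turns a sequence in the image of $\varpi^tR^\flat$ into one in the image of $\varpi^{i+t/p}R^\flat$. Starting from $t=0$, these exponents converge to $pi/(p-1)$. This proves (1).

For (2), the class is represented by a finitely supported sequence in $\Fil_i$. Take $x_n=0$ wherever the sequence vanishes. Then each move lowers the largest index in the support, so finitely many moves produce the zero sequence.
\end{proof}

\section{The topological restriction homology of perfectoid rings and their quotients}

We now identify $Q_i(S)$ with $\tr_{2i-1}(S)/p$ and translate Theorem~\ref{thm:backward}. We then turn to perfectoid rings and prove Theorem~\ref{thm:B}. The device of computing $\tr^{h\TT}$ first and then dividing by a class of degree $-2$ is also used in \cite{And}.

Recall that $\pi_0\thh(S)^{C_{p^n}}=W_{n+1}(S)$ by \cite[Theorem F]{HM}. The transition maps are surjective, so $\tr(S)$ is connective.

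\begin{thm}\label{thm:compare}
For $i\geq 1$ there is an isomorphism $\tr_{2i-1}(S)/p\cong Q_i(S)$, natural in the quasiregular semiperfectoid quotient $S$ of $R$. In particular $\tr_{2i-1}(S)=0$ if and only if $Q_i(S)=0$.
\end{thm}
\begin{proof}
Choose $\xi$ as in (F2). By \cite[Theorem II.4.10]{NS} and \cite[Remark 2.4.5]{McC}, $\tr(S)$ is the equalizer of two maps
\[
\prod_{n\geq0}\thh(S)^{hC_{p^n}}\rightrightarrows\prod_{n\geq0}\left(\thh(S)^{tC_p}\right)^{hC_{p^n}}
\]
of rings with $\TT$-action. Their $n$-th components are the canonical map on the factor $n+1$ and the Frobenius on the factor $n$. Take homotopy fixed points and use $(\thh(S)^{tC_p})^{h\TT}\simeq\tp(S)$ \cite[Lemma II.4.2]{NS}. By (F2), the groups $\pi_{2j}\tr(S)^{h\TT}$ and $\pi_{2j-1}\tr(S)^{h\TT}$ are the kernel and cokernel of
\[
\widehat\partial_j\colon\prod_{n\geq0}\Ny^{\geq j}\widehat{\DD}_S\longrightarrow\prod_{n\geq0}\widehat{\DD}_S,\qquad \widehat\partial_j(x)_n=x_{n+1}-\phi_j(x_n).
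\]
Let $j\geq1$. The proof of Lemma~\ref{lem:forward} applies to $\widehat{\DD}_S$ as well as to $\DD_S$. It identifies both $\coker(\widehat\partial_j)/p$ and $Q_j(S)$ with the cokernel of the induced map $\prod\Ny^{\geq j}/\Ny^{\geq 2j}\to\prod\DD_S/(p,\Ny^{\geq 2j})$.

Put $t_0=1$ and $t_n=\phi(\xi)\phi^2(\xi)\cdots\phi^n(\xi)$. Then $t_{n+1}=\phi_{-1}(t_n)$, so $t=(t_n)_n$ is an element of $\pi_{-2}\tr(R)^{h\TT}$. We claim that there is a fiber sequence
\begin{equation}\label{eq:euler}
\Sigma^{-2}\tr(S)^{h\TT}\xrightarrow{\ t\ }\tr(S)^{h\TT}\longrightarrow\tr(S).
\end{equation}
For any spectrum $E$ with $\TT$-action, the cofiber sequence $\TT_+\to \mathbb{S}\to \mathbb{S}^{\CC}$ gives a fiber sequence
\[
(E\otimes \mathbb{S}^{-\CC})^{h\TT}\longrightarrow E^{h\TT}\longrightarrow E.
\]
Since $\tr(R)$ is connective, $t$ lifts uniquely to $\tau\in\pi_{-2}(\tr(R)\otimes \mathbb{S}^{-\CC})^{h\TT}$. Let $\tau_0\in\tr_0(R)$ be the underlying class of $\tau$. The $A$-linear map
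\[
\tc^-_{-2}(R)\cong\pi_{-2}(\thh(R)\otimes \mathbb{S}^{-\CC})^{h\TT}\longrightarrow\thh_0(R)=R
\]
is surjective because $\thh(R)$ is even, and $t_0$ generates its source. So $\tau_0$ maps to a unit of $R$. As $R$ is $p$-complete, it maps to a unit of each $W_n(R)$. Multiplication by $\tau$ is therefore an equivariant equivalence $\Sigma^{-2}\tr(S)\simeq\tr(S)\otimes \mathbb{S}^{-\CC}$, and \eqref{eq:euler} follows.

An element of $\ker\widehat\partial_j$ is determined by its initial term, and $t_0=1$. So $t$ is injective on even homotopy groups, and \eqref{eq:euler} gives
\[
\tr_{2i-1}(S)/p\cong\coker\left(t\colon Q_{i+1}(S)\to Q_i(S)\right),\qquad t\cdot(y_n)_n=(t_{n+1}y_n)_n.
\]
Modulo $p$ we have $t_{n+1}=\xi^{p+\dots+p^{n+1}}$, which lies in $U_i$ for large $n$. By Theorem~\ref{thm:backward}(2) this map $t$ is zero, which gives the isomorphism. The last assertion holds because the homotopy groups of a $p$-complete spectrum are derived $p$-complete.
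\end{proof}

\begin{thm}\label{thm:surj}
A surjection $S\to S'$ of quasiregular semiperfectoid rings induces a surjection $\tr_{2i-1}(S)\to\tr_{2i-1}(S')$ for every $i$.
\end{thm}
\begin{proof}
Let $R\to S$ be a surjection from a perfectoid ring. By Theorems~\ref{thm:backward}(1) and \ref{thm:compare}, the map $\tr_{2i-1}(R)\to\tr_{2i-1}(S')$ is surjective modulo $p$. Its cokernel is derived $p$-complete, so it is surjective.
\end{proof}

For $e=1$ the element $b$ in the next proof represents the class $v_1$ (compare \cite[Section 2]{BM}). For $e=p-1$ it plays the role of a Bott element.

\begin{lem}\label{lem:period}
Let $i\geq1$. If $\tr_{2i-1}(S)=0$, then $\tr_{2(i+p-1)-1}(S)=0$. If in addition $p$ is a unit times a $(p-1)$-st power in $S$, then $\tr_{2i+1}(S)=0$.
\end{lem}
\begin{proof}
Suppose that $p-1=de$ and $\varpi=\eta^e$ with $\eta\in R^\flat$. Put $b=[\eta]\xi^d\in\Ny^{\geq d}$. Both $b$ and $\phi_d(b)$ reduce to $\eta^p$ modulo $p$. So multiplication by $b$ induces a map $Q_i(S)\to Q_{i+d}(S)$. Choose $s\in\NN[1/p]$ with $pd/(p-1)\leq s<p(i+d)/(p-1)$. Then $\eta^p$ divides $\varpi^s$, so this map is surjective by Theorem~\ref{thm:backward}(1). The case $e=1$ gives the first claim, and also the second when $p=2$.

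Now let $p$ be odd and $y^{p-1}=pu$ with $y\in S$ and $u\in S^\times$. It suffices to choose $R$ and $\xi$ so that $\varpi$ is a $(p-1)$-st power. Let $S^\flat=\varprojlim_\phi S/p$. Lift $y$ and $u$ along the surjection $W(S^\flat)\to S$ to elements $\tilde y$ and $\tilde u$. The element $\tilde u$ is a unit. Let $\eta\in S^\flat$ be the reduction of $\tilde y$ and put $\xi=\tilde y^{p-1}-p\tilde u$. The element $\eta$ is nilpotent in each term of the limit defining $S^\flat$, so $S^\flat$ is $\eta$-adically complete. Since $p-1\geq2$, we have $\delta(\xi)\equiv-\tilde u^p$ modulo $(p,\tilde y)$, so $\delta(\xi)$ is a unit. By \cite[Lemma 2.34 and Theorem 3.10]{BS} the ring $R=W(S^\flat)/\xi$ is perfectoid with tilt $S^\flat$. It maps onto $S$, and $\varpi=\eta^{p-1}$.
\end{proof}

\begin{lem}\label{lem:perfectoid}
For $R$ perfectoid and $i\geq1$,
\[
Q_i(R)\cong{\varprojlim}^1\left(R^\flat\xleftarrow{\ \varpi^{i/p}\ }R^\flat\xleftarrow{\ \varpi^{i/p^2}\ }R^\flat\longleftarrow\cdots\right).
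\]
\end{lem}
\begin{proof}
We have $\DD_R=A$ and $\Ny^{\geq i}=\xi^iA$. So a sequence $(y_n)$ in $R^\flat$ is zero in $Q_i(R)$ exactly when $y_n=\varpi^iz_{n+1}-z_n^p$ for some $z_n\in R^\flat$. With $w_n=z_n^{1/p^n}$ these equations become
\begin{equation}\label{eq:linear}
y_n^{1/p^{n+1}}=\varpi^{i/p^{n+1}}w_{n+1}-w_n .
\end{equation}
Thus $(y_n)\mapsto(y_n^{1/p^{n+1}})$ induces the isomorphism.
\end{proof}

\subsection{\texorpdfstring{Evenness of $\tr$ on a quasisyntomic cover}{Evenness of TR on a quasisyntomic cover}}

\begin{thm}\label{thm:cover}
Every quasisyntomic ring $B$ has a quasisyntomic cover $B\to S'$ with $S'$ quasiregular semiperfectoid and $\tr(S')$ even. If $B$ is itself quasiregular semiperfectoid, one can arrange that $(L_{S'/B})^\wedge_p=0$.
\end{thm}
\begin{proof}
By \cite[Lemma 4.28]{BMS2} we may assume that $B=S$ is quasiregular semiperfectoid. Choose $R\to S$ and $\xi$ as in Section~\ref{sec:prism}.

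Let $D$ be a perfect $R^\flat$-algebra, let $i\geq1$ and let $y\in D^{\NN}$. The universal $D$-algebra containing a solution of \eqref{eq:linear} is
\[
D_{i,y}=\operatorname{colim}\left(D[w_0]\to D[w_1]\to\cdots\right),\qquad w_n\longmapsto\varpi^{i/p^{n+1}}w_{n+1}-y_n^{1/p^{n+1}}.
\]
It is a filtered colimit of faithfully flat $D$-algebras, so it is faithfully flat. Let $D^+$ be the colimit perfection of the tensor product over $D$ of all the $D_{i,y}$. Since $D$ is perfect, $D^+$ is again faithfully flat over $D$.

Put $D_0=R^\flat$ and $D_{\alpha+1}=D_\alpha^+$, take colimits at limit ordinals, and stop at the first uncountable ordinal $\omega_1$. Every sequence in $D_{\omega_1}$ comes from an earlier stage. So \eqref{eq:linear} is solvable in $D_{\omega_1}$ for all $i$ and $y$.

Let $D'$ be the $\varpi$-adic completion of $D_{\omega_1}$. It is perfect, and it is also the derived completion because perfect rings have bounded $\varpi$-power torsion. The ring $R'=W(D')/\xi$ is perfectoid with tilt $D'$. Every sequence in $D'$ is the sum of a sequence from $D_{\omega_1}$ and a sequence in $\varpi^{2i}D'$. By Lemma~\ref{lem:forward} we conclude that $Q_i(R')=0$ for all $i\geq 1$. Hence $\tr(R')$ is even.

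Since $\xi$ and $p$ are nonzerodivisors in $A$ and in $W(D')$,
\[
R'\otimes^L_RR/p\simeq D'\otimes^L_{R^\flat}R^\flat/\varpi\simeq D_{\omega_1}\otimes^L_{R^\flat}R^\flat/\varpi,
\]
which is faithfully flat over $R/p$. The $p$-completed cotangent complex of a map of perfectoid rings vanishes \cite[Lemma 3.14]{BMS1}. So $R\to R'$ is a quasisyntomic cover. By \cite[Lemmas 4.15 and 4.16]{BMS2}, its $p$-completed base change $S\to S'=S\widehat{\otimes}_RR'$ is a quasisyntomic cover by a quasisyntomic ring, and $(L_{S'/S})^\wedge_p=0$. The ring $S'$ is a quotient of $R'$. It is therefore quasiregular semiperfectoid, and $\tr(S')$ is even by Theorem~\ref{thm:surj}.
\end{proof}

\subsection{Evenness for perfectoid fields}

Let $E$ be a field with a real valuation $v$, and let $r\in\mathbb{R}$. Say that $E$ is \emph{complete at $r$} if every nested sequence of balls $\{z: v(z-c_n)\geq\gamma_n\}$, with $\gamma_n$ strictly increasing to $r$, has a common point.

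\begin{cor}\label{cor:fields}
Let $L$ be a perfectoid field of characteristic $0$ with $v(p)=1$, and let $i\geq1$. Then $\tr_{2i-1}(\OO_L)=0$ if and only if $L^\flat$ is complete at $i/(p-1)$. In particular $\tr_{2i-1}(\OO_{\CC_p})\neq0$.
\end{cor}
\begin{proof}
Put $s_n=i/p+\dots+i/p^n$. By Lemma~\ref{lem:perfectoid}, $Q_i(\OO_L)$ is the cokernel of $\OO_L^\flat\to\varprojlim\OO_L^\flat/\varpi^{s_n}$. As $v(\varpi)=1$ and $s_n$ increases to $i/(p-1)$, this gives the first claim.

The field $\CC_p^\flat$ contains a dense sequence $(z_n)$. Choose nested balls with $\gamma_n=s_n$ so that the $n$-th ball avoids $z_n$. If the intersection were nonempty it would be open, and so it would contain some $z_n$.
\end{proof}

The next result shows that the conditions in Theorem~\ref{thm:A}(2) are independent. It is not used later.

\begin{thm}\label{thm:fields}
For every subset $\Sigma\subseteq\ZZ/(p-1)$ there is a perfectoid field $L$ of characteristic $0$ such that, for $i\geq1$, the group $\tr_{2i-1}(\OO_L)$ vanishes if and only if the class of $i$ lies in $\Sigma$.
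\end{thm}
\begin{proof}
Let $\Lambda\subseteq\mathbb{R}$ be the union of the cosets $i/(p-1)+\ZZ[1/p]$ for $i\in\Sigma$. These cosets are distinct for distinct classes modulo $p-1$, and each is stable under multiplication by $p^{\pm1}$. Let $E_0$ be the completed perfection of $\FF_p((t))$, with $v(t)=1$. We construct a complete perfect extension $E$ of $E_0$ which is complete at $r$ exactly when $r\in\Lambda$. By Corollary~\ref{cor:fields} we can then take $\OO_L=W(\OO_E)/([t]-p)$.

Call an immediate extension $E\subseteq E'$ \emph{good} if $d(z,E):=\sup_{c\in E}v(z-c)$ lies in $\Lambda\cup\{\infty\}$ for all $z\in E'$. Good extensions compose. Indeed, if $E\subseteq E'\subseteq E''$ and $z\in E''$, then either $d(z,E)=d(z,E')$, or some $z'\in E'$ has $v(z-z')>d(z,E)$ and then $d(z,E)=d(z',E)$. Completions and unions of chains of good extensions are good. The perfection of a good extension of a perfect field is good. Immediate extensions of $E_0$ have bounded cardinality by a theorem of Krull (see \cite{Kap}), so $E_0$ has a maximal perfect good extension $E$. Then $E$ has no proper good extension, and in particular it is complete.

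Suppose that $E$ is complete at $r$. Choose $\gamma_n\in\ZZ[1/p]$ strictly increasing to $r$ and put $c_n=\sum_{k<n}t^{\gamma_k}$. The corresponding balls have a common point $z\in E$. They have none in $E_0$, whose elements have only finitely many terms of exponent below $r$. Hence $d(z,E_0)=r$, and $r\in\Lambda$.

Conversely, suppose that $r\in\Lambda$ and that $E$ is not complete at $r$. A subsequence of the centers of the offending balls is a sequence $(c_n)$ such that $\gamma_n=v(c_{n+1}-c_n)$ strictly increases to $r$ and $(c_n)$ has no pseudo-limit in $E$. Let $N\leq\infty$ be the least degree of a polynomial $h$ over $E$ for which $v(h(c_n))$ is not eventually constant. By \cite[Theorems 2 and 3]{Kap} there is a proper immediate extension $E(z)$ of degree $N$ in which $v(h(z))$ is the eventual value of $v(h(c_n))$ whenever $\deg h<N$. We show that $E(z)$ is good, which is a contradiction.

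Let $h$ be nonconstant of degree less than $N$. We argue as in \cite[Lemmas 7 and 8]{Kap}. For $l\geq1$ let $h_l$ be the $l$-th Hasse derivative of $h$ and let $\beta_l$ be the eventual value of $v(h_l(c_n))$. For large $n$ the finite numbers among the $\beta_l+l\gamma_n$ are distinct, and the least occurs at a fixed index $j$. Taylor's formula gives
\[
v(h(c_{n+1})-h(c_n))=\beta_j+j\gamma_n.
\]
The index $j$ is a power of $p$. Otherwise let $e<j$ be the largest power of $p$ dividing $j$. Then $\binom{j}{e}$ is prime to $p$, and Taylor's formula for $h_e$ gives $\beta_e\leq v(h_e(c_{n+1})-h_e(c_n))=\beta_j+(j-e)\gamma_n$, contrary to the choice of $j$.

It follows that $v(h(z)-h(c_n))=\beta_j+j\gamma_n$ for large $n$. On the other hand, for $c\in E$ and large $n$ we have $v(h(z)-c)=v(h(c_n)-c)=v(h(c_{n+1})-c)\leq\beta_j+j\gamma_n$. So $d(h(z),E)=\beta_j+jr\in\Lambda$. Finally, $E[z]$ is dense in $E(z)$: a nonzero $w\in E[z]$ satisfies $v(1-cw)>0$ for some $c\in E$, so $1/w$ is given by a geometric series. As $d(-,E)$ is locally constant where it is finite, $E(z)$ is good.
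\end{proof}

\section{\texorpdfstring{The topological restriction homology of quasiregular semiperfectoid $\ZZ/p^n$-algebras}{The topological restriction homology of quasiregular semiperfectoid algebras killed by a power of p}}

Here we prove Theorem~\ref{thm:C}. For the vanishing we find a small power of $\varpi$ in $U_i$. For the nonvanishing we construct a linear functional on $\DD_S$ which is compatible with $\phi_i$.

\begin{lem}\label{lem:vanish}
Let $i\geq 1$, and let $R\to S$ be as in Section~\ref{sec:prism}. Suppose that $(\varpi^a)^\sharp$ is zero in $S$ for some $a\in\NN[1/p]$ with $a<a_i$. Then $\tr_{2i-1}(S)=0$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:fk} to $f=[\varpi^a]\in K$, which has $\delta(f)=0$. Let $H_w\subseteq\Ny^{\geq w}$ be the $A$-span of the products $\prod_l f_{k_l}$ with $\sum_l p^{k_l}=w$. Since $T_k$ is homogeneous, induction on $k$ shows that $g_k\in H_{p^{k+1}}$. Hence $\phi_w(H_w)\subseteq H_{pw}$. We can therefore define $h_k\in H_{p^k}$ by $h_0=f$ and $h_{k+1}=\phi_{p^k}(h_k)$. Consider the finite products
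\[
b_k=\prod_{l\geq0}\phi^{-l}(\xi)^{\max\{i-p^{k+l},0\}}\in A.
\]
Then $b_kh_k\in\Ny^{\geq i}$ and
\[
\phi_i(b_kh_k)=\txi^{\max\{p^k-i,0\}}\,b_{k+1}h_{k+1}.
\]
So the image of $\bigcup_kAb_kh_k$ satisfies \eqref{eq:stable}. In particular $U_i$ contains the reduction of $b_0h_0$. This reduction is $\varpi^s$, where
\[
s=a+\sum_{l\geq0}\max\{i/p^l-1,0\}=a+\frac{pi}{p-1}-a_i<\frac{pi}{p-1}.
\]
Since $U_i$ is an ideal, Theorem~\ref{thm:backward}(1) and Lemma~\ref{lem:forward} give $Q_i(S)=0$.
\end{proof}

\begin{lem}\label{lem:nonvanish}
Let $C$ be a complete algebraically closed extension of $\mathbb{Q}_p$ with $v(p)=1$, and let $i\geq 1$. Let $x\in\OO_C^\flat$ be nonzero with $v(x)\geq a_i$, and put $S=\OO_C/x^\sharp$. Then $\tr_{2i-1}(\OO_C)/p\to\tr_{2i-1}(S)/p$ is an isomorphism.
\end{lem}
\begin{proof}
Take $R=\OO_C$. By Theorems~\ref{thm:compare} and \ref{thm:surj} we must show that $Q_i(R)\to Q_i(S)$ is injective. Let $q=[(1,\zeta_p,\zeta_{p^2},\dots)]$ and take $\xi=[p]_{q^{1/p}}$, so that $\txi=[p]_q$.

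\emph{Step 1: a presentation of $\DD_S$.} Let $R'=R\langle X^{1/p^\infty}\rangle$ and $S'=R'/X$. Put $Y=[X^\flat]$ and $A'=W(R'^\flat)=A\langle Y^{1/p^\infty}\rangle$. By \cite[Section 12.2]{BS} and base change,
\[
\DD_{S'}=\widehat{\bigoplus_{\alpha\in\NN[1/p]}}A\,e_\alpha,\qquad
\Ny^{\geq i}\DD_{S'}=\widehat{\bigoplus_{\alpha\in\NN[1/p]}}A\,\xi^{\max\{i-\lfloor\alpha\rfloor,0\}}e_\alpha,\qquad e_\alpha=\frac{Y^\alpha}{[\lfloor\alpha\rfloor]_q!},
\]
where the sums are $(p,\xi)$-completed. Map $A'\to A$ by $Y^\alpha\mapsto[x^\alpha]$. Since $x^\sharp$ is a nonzerodivisor, $S=S'\otimes^L_{R'}R$. So $\DD_S=\DD_{S'}\widehat{\otimes}^L_{A'}A$ by base change for derived prismatic cohomology. The graded pieces $\Ny^j$ satisfy the same base change by (F3), and hence so does $\Ny^{\geq i}$. This has two consequences. First, $\Ny^{\geq i}\DD_{S'}\to\Ny^{\geq i}\DD_S$ is surjective. Second, any $A'$-linear map from $\DD_{S'}$ to an $A$-module killed by a power of $(p,\xi)$ factors through $\DD_S$.

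\emph{Step 2: an estimate.} Put $c=pi/(p-1)$ and $\mathfrak{c}=\{z\in C^\flat:v(z)\geq c\}$. The reduction of $[m]_q$ in $C^\flat$ has valuation $p+p^2+\dots+p^{v_p(m)}$. Let $\varepsilon_\alpha\in C^\flat$ be $x^\alpha$ divided by the reduction of $[\lfloor\alpha\rfloor]_q!$. Then
\[
v(\varepsilon_\alpha)=\alpha v(x)-\sum_{k\geq1}p^k\lfloor\alpha/p^k\rfloor.
\]
We claim that
\begin{equation}\label{eq:band}
\varepsilon_\alpha\in\mathfrak{c}\qquad\text{for }i\leq\alpha<pi.
\end{equation}
Let $p^h\leq\alpha<p^{h+1}$. The number $\min\{\alpha,ip^k\}$ equals $ip^k$ for $k\leq0$ and equals $\alpha$ for $k\geq1$. Therefore
\[
c+\sum_{k=1}^hp^k\lfloor\alpha/p^k\rfloor\leq\sum_{k=-\infty}^{h}\min\{\alpha,ip^k\}\leq\alpha\sum_{k=-\infty}^{h}\min\{1,ip^{k-h}\}=\alpha a_i\leq\alpha v(x),
\]
which proves \eqref{eq:band}.

\emph{Step 3: the functional.} Define an $A$-linear map $\lambda\colon\DD_{S'}\to C^\flat/\mathfrak{c}$ by
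\[
\lambda(e_\alpha)=\begin{cases}\varepsilon_\alpha&\alpha<i,\\0&\alpha\geq i.\end{cases}
\]
Its values lie in $\varpi^{-N}\OO_C^\flat/\mathfrak{c}$ for some $N$, so it is defined on the completed sum. We have $\lambda(Y^\gamma e_\alpha)=x^\gamma\lambda(e_\alpha)$. This is clear unless $\alpha<i\leq\alpha+\gamma$, and in that case both sides vanish because $x^\gamma\varepsilon_\alpha$ is an $\OO_C^\flat$-multiple of $\varepsilon_i\in\mathfrak{c}$. So $\lambda$ is $A'$-linear and descends to $\DD_S$.

The additive map $\Phi(z)=z^p/\varpi^{pi}$ of $C^\flat$ preserves $\mathfrak{c}$. We claim that $\lambda\phi_i=\Phi\lambda$ on $\Ny^{\geq i}\DD_S$. By Step 1 and continuity, it is enough to check this on elements $be_\alpha\in\Ny^{\geq i}\DD_{S'}$ with $b\in A$. We have $\phi_i(be_\alpha)=b'e_{p\alpha}$, where $b'\txi^i\phi([\lfloor\alpha\rfloor]_q!)=\phi(b)[\lfloor p\alpha\rfloor]_q!$. Reducing modulo $p$ gives $b'\varepsilon_{p\alpha}=\Phi(b\varepsilon_\alpha)$. If $\alpha<i$, then $\lambda(e_{p\alpha})=\varepsilon_{p\alpha}$ in $C^\flat/\mathfrak{c}$ by \eqref{eq:band}, and the claim follows. If $\alpha\geq i$, both sides are zero.

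\emph{Step 4: injectivity.} Let $(y_n)$ be a sequence in $\OO_C^\flat$ whose image is $\partial(\tilde x)$ for some $\tilde x\in\prod\Ny^{\geq i}\DD_S$. Choose representatives $\lambda_n\in\varpi^{-N}\OO_C^\flat$ of the $\lambda(\tilde x_n)$. Since $\lambda(1)=1$,
\[
\lambda_{n+1}-\Phi(\lambda_n)\equiv y_n\pmod{\mathfrak{c}}.
\]
If some $v(\lambda_n)$ were negative, then $v(\lambda_{n+1})=pv(\lambda_n)-pi$, and the valuations would tend to $-\infty$. So all $\lambda_n$ are integral. Hence all $\Phi(\lambda_n)$ are integral, which means that $\lambda_n=\varpi^iz_n$ with $z_n\in\OO_C^\flat$. Thus $y_n\equiv\varpi^iz_{n+1}-z_n^p$ modulo $\mathfrak{c}$. The ideal $\mathfrak{c}\subseteq\DD_R/p$ satisfies \eqref{eq:stable}, so $(y_n)$ is zero in $Q_i(R)$ by Lemma~\ref{lem:forward}.
\end{proof}

\begin{thm}\label{thm:torsion}
Let $i,n\geq1$. The group $\tr_{2i-1}(S)$ vanishes for all quasiregular semiperfectoid rings $S$ with $p^nS=0$ if and only if $i>(p-1)p^{n-2}$, and this inequality is equivalent to $n<a_i$. For rational $a>0$, the group $\tr_{2i-1}(\OO_{\CC_p}/p^a)$ vanishes if and only if $a<a_i$.
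\end{thm}
\begin{proof}
If $a<a_i$, apply Lemma~\ref{lem:vanish} to $\OO_{\CC_p}/p^a$ with an exponent in $\NN[1/p]$ between $a$ and $a_i$. If $a\geq a_i$, the group is nonzero by Lemma~\ref{lem:nonvanish} and Corollary~\ref{cor:fields}. This proves the last statement.

The function $t\mapsto\sum_{k\geq 0}\min\{1,t/p^k\}$ is strictly increasing on the positive reals. At $t=(p-1)p^{n-2}$ its first $n-1$ terms equal $1$ and the remaining terms sum to $1$. So $n<a_i$ if and only if $i>(p-1)p^{n-2}$. If this holds and $p^nS=0$, then $(\varpi^n)^\sharp$ is zero in $S$ and Lemma~\ref{lem:vanish} applies. If it fails, $\OO_{\CC_p}/p^n$ has nonzero $\tr_{2i-1}$.
\end{proof}

\section{The topological restriction homology of general quasiregular semiperfectoid rings}

It remains to express $Q_i(S)$ in terms of $S$ for $i\leq p-1$. We keep the notation of Section~\ref{sec:prism}, and begin by describing $\DD_S/p$ below Nygaard filtration $p$.

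\begin{lem}\label{lem:low}
For $0\leq i\leq p-1$ the map $K^i/K^p\to\Ny^{\geq i}/\Ny^{\geq p}$ is an isomorphism modulo $p$.
\end{lem}
\begin{proof}
Consider the maps $\iota_j\colon K^j/K^{j+1}\to\Ny^j$ for $j<p$. We first show by induction that $\iota_j/p$ is an isomorphism. This is clear for $j=0$. Let $M=J/(J^2+pJ)$. By (F3), including the flatness statement, there are exact sequences
\[
0\longrightarrow\Ny^{j-1}/p\xrightarrow{\ \xi\ }\Ny^j/p\longrightarrow\Gamma^j_{S/p}(M)\longrightarrow0.
\]
The cokernel of $\xi\colon (K^{j-1}/K^j)/p\to(K^j/K^{j+1})/p$ is a quotient of $\mathrm{Sym}^j_{S/p}(M)$. The map $\mathrm{Sym}^j_{S/p}(M)\to\Gamma^j_{S/p}(M)$ is an isomorphism, since $j!$ is invertible. So this cokernel maps isomorphically to $\Gamma^j_{S/p}(M)$, and a diagram chase completes the induction.

Next, $\iota_j$ is surjective on $p$-torsion. The complex $S\otimes^L_\ZZ\FF_p$ has homology groups $S/p$ and $S[p]$. Tensoring it over $S$ with the $p$-completely flat module $\Ny^j$ shows that $\Ny^j[p]=S[p]\cdot\Ny^j$. Since $\iota_j$ is surjective modulo $p$, this equals $S[p]\cdot\operatorname{im}(\iota_j)$.

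Together these statements say that $\operatorname{cofib}(\iota_j)\otimes^L_\ZZ\FF_p$ has no homology in degrees $0$ and $1$. This property is stable under extensions. It therefore holds for the cofiber of $K^i/K^p\to\Ny^{\geq i}/\Ny^{\geq p}$, which proves the Lemma.
\end{proof}

Call $(r,s)\in S\times S$ a \emph{basic pair} if $r^p+ps=0$. Let $I=\{r\in S:r^p\in pS\}$. This is the ideal denoted $I_1$ in \cite{DK}. It contains $(\varpi^{1/p})^\sharp$, so $p\in I^p$.

\begin{lem}\label{lem:pairs}
Let $\rho\colon A\to S$ be the ring map induced by $\theta\circ\phi^{-1}$.
\begin{enumerate}
\item The basic pairs are exactly the pairs $(\rho(f),\rho(\delta f))$ with $f\in K$.
\item The map $\rho$ induces an isomorphism $A/(p,K^p)\cong S/I^p$.
\item Every element of $P_1(S)$ is congruent to a basic pair modulo $0\times I^p$.
\item If $1\leq i\leq p-1$ and $r\in I^p$, then $(r,s)\in P_i(S)$ for some $s\in I^p$.
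\end{enumerate}
\end{lem}
\begin{proof}
The image of $f\in A$ in $A/K=S$ is $\rho(\phi f)=\rho(f)^p+p\rho(\delta f)$. So for (1) it suffices to see that $(\rho,\rho\delta)\colon A\to S\times S$ is surjective. The map $\rho$ is surjective. Replacing $f$ by $f+\txi b$ leaves $\rho(f)$ unchanged and adds $\rho(\delta(\txi)\phi(b))$ to $\rho(\delta f)$. This can be any element of $S$, as $\delta(\txi)$ is a unit.

By (1), $\rho(K)=I$. The kernel of $\rho$ is $\phi(K)\subseteq K^p+pA$, and $p\in I^p$. This gives (2). Part (3) follows from (1), since $\delta\colon K\to A/K^p$ is additive.

For (4) we may assume that $r=r_1\cdots r_p$ with $r_l\in I$. The product $r'=r_i\cdots r_p$ has at least two factors, so $r'^p\in p^2S$. Hence there is a basic pair $(r',s')$ with $s'\in pS\subseteq I^p$. Multiply it by basic pairs with first entries $r_1,\dots,r_{i-1}$.
\end{proof}

\begin{lem}\label{lem:Ob}
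For $1\leq i\leq p-1$ we have $Q_i(S)\cong\Ob_i(S)$.
\end{lem}
\begin{proof}
By Construction~\ref{con:Q} we may replace $\phi_i$ by $\psi=\delta(\xi)^i\phi_i$. Lemma~\ref{lem:forward} applies with $m=p$, so we may also replace $\DD_S/p$ by $\DD_S/(p,\Ny^{\geq p})$. By Lemmas~\ref{lem:low} and \ref{lem:pairs}(2), this ring is $S/I^p$. The cokernel $Q_i(S)$ then depends only on the image of the additive map
\[
\Ny^{\geq i}\longrightarrow S/I^p\times S/I^p,\qquad x\longmapsto(x,\psi(x)).
\]
This map kills $p\Ny^{\geq i}+\Ny^{\geq p}$. By Lemma~\ref{lem:low}, its image is generated by the images of the products of $i$ elements of $K$. For $f\in K$, Lemma~\ref{lem:fk} gives $\delta(f)-\delta(\xi)\phi_1(f)=f_1\in\Ny^{\geq p}$. So the product of $f^{(1)},\dots,f^{(i)}\in K$ maps to
\[
\Big(\prod_l\rho(f^{(l)}),\ \prod_l\rho(\delta f^{(l)})\Big).
\]
By Lemma~\ref{lem:pairs}(1), the image is therefore the reduction of $P_i(S)$. Hence $Q_i(S)$ is the quotient of $\Ob_i(S)$ by the classes of sequences in $I^p$.

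These classes are already zero. Given $y_n\in I^p$, start with $(r_0,s_0)=(0,0)$, put $r_{n+1}=y_n+s_n\in I^p$, and choose $s_{n+1}\in I^p$ by Lemma~\ref{lem:pairs}(4).
\end{proof}

\begin{lem}\label{lem:witt}
We have $\Ob_1(S)\cong W(S)/FW(S)$.
\end{lem}
\begin{proof}
We use Joyal's coordinates \cite{Joyal}. For $w\in W(S)$ let $w_n\in S$ be the image of $\delta^n(w)$. Then $w\mapsto(w_n)_n$ is a natural bijection $W(S)\cong S^\NN$. Since $F$ commutes with $\delta$, we have $(Fw)_n=w_n^p+pw_{n+1}$. For an ideal $\mathfrak{a}$ write $W(\mathfrak{a})=\ker(W(S)\to W(S/\mathfrak{a}))$. It consists of the vectors with all coordinates in $\mathfrak{a}$.

Let $\kappa\colon S^\NN\to W(S)/FW(S)$ send $y$ to the class of the vector with coordinates $(py_n)_n$. Since $F$ is surjective on $W(S/p)$, the map $\kappa$ is surjective. The equation $r_n^p+pr_{n+1}=py_n$ says that $(r_n,r_{n+1}-y_n)$ is a basic pair. So $Z=\kappa^{-1}(0)$ is the set of sequences $(r_{n+1}-s_n)_n$ in which every $(r_n,s_n)$ is a basic pair.

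By Lemma~\ref{lem:pairs}(3) and (4), every $r\in I^p$ belongs to a basic pair $(r,s)$ with $s\in I^p$. The recursion at the end of the previous proof then shows that $(I^p)^\NN\subseteq Z$. In particular $W(p^2S)\subseteq FW(S)$.

The coordinates of a sum are given by universal integral polynomials, and $(w+w')_n-w_n-w'_n$ vanishes when $w=0$ or $w'=0$. It therefore lies in $p^2S$ when $w,w'\in W(pS)$. So $\kappa$ is additive, and $Z$ is a subgroup. As $Z$ contains $(I^p)^\NN$, Lemma~\ref{lem:pairs}(3) shows that it is the whole image of $P_1(S)^\NN$.
\end{proof}

We can now assemble the main theorem.

\begin{thm}\label{thm:main}
Let $S$ be a quasiregular semiperfectoid ring. Then $\tr_{2i-1}(S)/p\cong\Ob_i(S)$ for $1\leq i\leq p-1$, and $\tr_1(S)/p\cong W(S)/FW(S)$. The spectrum $\tr(S)$ is even if and only if $\Ob_i(S)=0$ for $1\leq i\leq p-1$. If $p$ is a unit times a $(p-1)$-st power in $S$, then $\tr(S)$ is even if and only if $\tr_1(S)=0$, if and only if $F\colon W(S)\to W(S)$ is surjective.
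\end{thm}
\begin{proof}
The isomorphisms come from Theorem~\ref{thm:compare} and Lemmas~\ref{lem:Ob} and \ref{lem:witt}. Each $\tr_{2i-1}(S)$ vanishes if and only if it vanishes modulo $p$, and $\tr(S)$ is connective. By Lemma~\ref{lem:period}, vanishing for $1\leq i\leq p-1$ implies vanishing for all $i\geq1$. Under the additional hypothesis, the same Lemma shows that vanishing for $i=1$ is enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} F. Andriopoulos, \emph{TR and the $r$-Nygaard filtered prismatic cohomology}, arXiv:2412.00914.

\bibitem{AKN} B. Antieau, A. Krause and T. Nikolaus, \emph{On the $K$-theory of $\ZZ/p^n$}, arXiv:2405.04329.

\bibitem{BL} B. Bhatt and J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem{BM} B. Bhatt and A. Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, arXiv:2202.04818.

\bibitem{BMS1} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018), 219--397.

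\bibitem{BMS2} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019), 199--310.

\bibitem{BS} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022), 1135--1275.

\bibitem{DR} M. Darrell and N. Riggenbach, \emph{TR of quasiregular semiperfect rings is even}, arXiv:2308.13008.

\bibitem{DK} C. Davis and K. S. Kedlaya, \emph{On the Witt vector Frobenius}, Proc. Amer. Math. Soc. 142 (2014), 2211--2226.

\bibitem{DM} S. K. Devalapurkar and S. Mondal, \emph{$p$-typical curves on $p$-adic Tate twists and de Rham--Witt forms}, arXiv:2309.16623.

\bibitem{HM} L. Hesselholt and I. Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997), 29--101.

\bibitem{Joyal} A. Joyal, \emph{$\delta$-anneaux et vecteurs de Witt}, C. R. Math. Rep. Acad. Sci. Canada 7 (1985), 177--182.

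\bibitem{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.

\bibitem{Mathew} A. Mathew, \emph{On $K(1)$-local TR}, Compos. Math. 157 (2021), 1079--1119.

\bibitem{McC} J. McCandless, \emph{On curves in K-theory and TR}, arXiv:2102.08281.

\bibitem{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\end{thebibliography}
\end{document}
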